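\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\on}{\operatorname}
\newcommand{\calg}{c^{\mathrm{alg}}}
\newcommand{\ealg}{e^{\mathrm{alg}}}
\newcommand{\cech}{c^{\mathrm{ECH}}}

\begin{document}

\title{Asymptotics of algebraic capacities by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wormleighton's theorem on the sub-leading asymptotics of the algebraic capacities of a smooth or toric surface. It uses Riemann--Roch, the Hodge index theorem, and one rounding step in the nef cone, and it needs no information about optimal divisors. The same argument yields the Weyl law and the value of the gap, and applies to irrational polarisations. We deduce the corresponding result for ECH capacities of convex toric domains, and extend the theorem to all normal surfaces.
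\end{abstract}

\maketitle

\section{Introduction}

The algebraic capacities of a polarised surface measure how small the degree of a nef divisor can be when its Euler characteristic is large. The main theorem of Wormleighton's paper \cite{wa} describes their growth up to the constant term, and leads to sharp asymptotics for the Embedded Contact Homology (ECH) capacities of many toric domains. We show that this theorem follows from two simple estimates.

\subsection{Algebraic capacities and their error terms}

Surfaces are normal, projective and defined over $\C$. As in \cite{wa}, a \emph{pseudo-polarised surface} $(Y,A)$ is a surface $Y$ with a big and nef real combination $A$ of Cartier divisors. An \emph{integral divisor} will mean a $\Q$-Cartier Weil $\Z$-divisor $D$, and its \emph{degree} is $D\cdot A$.

\begin{introdef}[\cite{wa}]
For $k\in\Z_{\geq0}$ the \emph{$k$th algebraic capacity} of $(Y,A)$ is
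$$\calg_k(Y,A):=\inf\{D\cdot A:\text{$D$ is a nef integral divisor with }\chi(D)-\chi(\mO_Y)\geq k\}.$$
The \emph{error terms} and the \emph{gap} are
$$\ealg_k(Y,A):=\calg_k(Y,A)-\sqrt{2A^2k},\qquad
\on{gap}(Y,A):=\limsup_{k\to\infty}\big(\calg_{k+1}(Y,A)-\calg_k(Y,A)\big).$$
\end{introdef}

\begin{introthm}[Thm.~\ref{thm:main}] \label{thm:intro}
Let $(Y,A)$ be a pseudo-polarised surface that is smooth or toric. Then
$$\liminf_{k\to\infty}\ealg_k(Y,A)=\tfrac12K_Y\cdot A\quad\text{and}\quad\limsup_{k\to\infty}\ealg_k(Y,A)=\tfrac12K_Y\cdot A+\on{gap}(Y,A),$$
and $\on{gap}(Y,A)$ is the infimum of the positive degrees of integral divisors.
\end{introthm}

When $A$ is a real multiple of a $\Z$-divisor, the two limits are \cite[Thm.~3]{wa}, proved there as Thm.~4.10 and Prop.~4.19. (Numbering follows the arXiv version.) Thm.~\ref{thm:intro} also contains the Weyl law $\calg_k(Y,A)^2/k\to2A^2$ of \cite[Thm.~2]{wa} and the gap formula of \cite[Thm.~4.16]{wa}.

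We make no rationality assumption. If the numerical class of $A$ is not a real multiple of an integral class then the gap vanishes, so the error terms converge. This answers a question raised in \cite[\S4.4]{wa}. The hypothesis on $Y$ serves only to bound the correction term in Riemann--Roch. Such a bound holds on every normal surface, which gives the following and in particular proves \cite[Conj.~4.1]{wa}.

\begin{introthm}[Cor.~\ref{cor:normal}] \label{thm:intro_normal}
The conclusions of Thm.~\ref{thm:intro} hold for every pseudo-polarised surface.
\end{introthm}

\subsection{Error terms and ECH capacities}

Wormleighton identified the ECH capacities of a rational convex toric domain with an optimisation problem on a toric surface \cite{we}. Through this identification Thm.~\ref{thm:intro} gives the next result, whose notation is recalled in \S\ref{sec:ech}. Its first part is \cite[Prop.~5.14]{wa}.

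\begin{introthm}[Prop.~\ref{prop:ech}]
Let $\Omega$ be a rational-sloped convex domain. If $\Omega=q\Omega_0$ with $q\in\R_{>0}$ and $\Omega_0$ a primitive lattice polygon, then
$$\liminf_{k\to\infty}e_k(X_\Omega)=-\tfrac12\ell_{\Z^2}(\partial\Omega)\quad\text{and}\quad\limsup_{k\to\infty}e_k(X_\Omega)=q-\tfrac12\ell_{\Z^2}(\partial\Omega).$$
If two edges of $\Omega$ have incommensurable lattice lengths, then $e_k(X_\Omega)\to-\frac12\ell_{\Z^2}(\partial\Omega)$.
\end{introthm}

\subsection{Relation to earlier work}

The proof in \cite{wa} works by determining the optimal divisors. It shows that effective divisors can be replaced by nef ones, using the isoparametric transform and an induction over blowups (Prop.~2.11 there). Combined with the Weyl law, this shows that adding $A$ to a large optimiser gives another optimiser (Prop.~4.5 and Lem.~4.13). The resulting recursion is solved on each residue class modulo $A^2$, and limits are taken class by class. Singular toric surfaces require a further comparison with a resolution (Prop.~2.7 and Prop.~3.5).

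None of these steps is needed here. Write $g$ for the infimum of the positive degrees. The Hodge index theorem gives $\liminf\ealg_k\geq\frac12K_Y\cdot A$, and explicit test divisors give $\limsup\ealg_k\leq\frac12K_Y\cdot A+g$. The capacities jump by at least $g$ infinitely often, so both inequalities must be equalities.

Two ingredients are borrowed. Splitting a class along $A$ and $A^\perp$, and rounding a multiple of $A$, both appear in the proof of the Weyl law in \cite[\S4.1]{wa}. Our lower bound is essentially the one in \cite[\S3]{wt}, which is related to an estimate of Hutchings \cite[\S5.2]{hu}. What we add is a rounding that stays nef while controlling the degree sharply (Lem.~\ref{lem:round}), and the observation that the two bounds force each other to be attained.

Several later papers treat neighbouring questions. Wormleighton \cite{wt} bounds the error terms on both sides for towers of Looijenga pairs. Chaidez--Wormleighton \cite{cw} carry the asymptotics of \cite{wa} over to big divisors by Zariski decomposition. Cristofaro-Gardiner--Magill--McDuff \cite{cmm} compute the lim inf for the ECH capacities of all convex toric domains. Beiner \cite{be} shows that the alternative ECH capacities of closed symplectic $4$-manifolds with $b_2^+=1$ have bounded error terms, and conjectures their finer behaviour.

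\subsection*{Outline}

After recalling standard facts in \S\ref{sec:div}, we prove Thm.~\ref{thm:intro} in \S\ref{sec:proof}. That proof uses nothing from the rest of the paper, which treats the cap function (\S\ref{sec:cap}), arbitrary normal surfaces (\S\ref{sec:normal}) and ECH (\S\ref{sec:ech}).

\section{Divisors on surfaces} \label{sec:div}

\subsection{Numerical classes}

Fix a pseudo-polarised surface $(Y,A)$. Let $V=N^1(Y)_\R$ be the finite-dimensional space of real combinations of Cartier divisors modulo numerical equivalence. We use the following textbook facts \cite[Ch.~1--2]{laz}.
\begin{itemize}
\item The ample cone is open and nonempty. So for any bounded set $B\subseteq V$, a large multiple $H$ of an ample class makes every class in $H+B$ nef.
\item $A^2>0$, and nef classes have nonnegative degree.
\item (Hodge index theorem) The intersection form is negative definite on $A^\perp\subseteq V$.
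\end{itemize}
For singular $Y$ the last two follow by pulling back to a resolution. We write
$$v^\perp:=v-\frac{v\cdot A}{A^2}A$$
for the projection of $v\in V$ to $A^\perp$.

\subsection{Riemann--Roch}

The Weil divisor $K_Y$ is a $1$-cycle and so pairs with $V$. For $v\in V$ and for an integral divisor $D$ set
$$I(v):=v^2-K_Y\cdot v,\qquad\delta(D):=2\big(\chi(D)-\chi(\mO_Y)\big)-I(D).$$
When $Y$ is smooth, Riemann--Roch says that $\delta=0$. For singular $Y$ we need the following well-known fact (cf.~\cite{bl}).

\begin{lemma} \label{lem:rr}
Adding a Cartier divisor to $D$ does not change $\delta(D)$. In particular, $\delta$ is bounded when $Y$ is toric.
\end{lemma}

\begin{proof}
Every Cartier divisor is a difference of very ample ones, so it suffices to add a very ample divisor $C$. By Bertini's theorem we may take $C$ to be a smooth curve avoiding the finitely many singular points. The sequence $0\to\mO_Y(D)\to\mO_Y(D+C)\to\mO_C(D+C)\to0$, with Riemann--Roch and adjunction on $C$, gives
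$$2\chi(D+C)-2\chi(D)=2(D+C)\cdot C-(K_Y+C)\cdot C=I(D+C)-I(D).$$
This proves the first claim. The class group of a toric surface is generated by the finitely many invariant curves, each of which is $\Q$-Cartier \cite[\S4.1--4.2]{cls}. So the Cartier classes have finite index, and $\delta$ takes finitely many values.
\end{proof}

\section{Asymptotics for algebraic capacities}

\subsection{Sub-leading asymptotics} \label{sec:proof}

We abbreviate $c_k=\calg_k(Y,A)$ and $e_k=\ealg_k(Y,A)$, and put
$$\kappa:=\tfrac12K_Y\cdot A,\qquad g:=\inf\{F\cdot A:\text{$F$ is an integral divisor with }F\cdot A>0\}.$$
The degrees of integral divisors form a nonzero subgroup of $\R$, which equals $g\Z$ if $g>0$.

\begin{thm} \label{thm:main}
Suppose that $\delta$ is bounded, as it is when $Y$ is smooth or toric. Then
$$\liminf_{k\to\infty}e_k=\kappa,\qquad\limsup_{k\to\infty}e_k=\kappa+g,\qquad\on{gap}(Y,A)=g.$$
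\end{thm}

We first construct the test divisors.

\begin{lemma} \label{lem:round}
Let $F$ be an integral divisor of degree $p>0$. For all sufficiently large $x\in\R$ there is a nef integral divisor $D_x$ with
$$x\leq D_x\cdot A<x+p,$$
such that the classes $D_x^\perp$ lie in a bounded set independent of $x$.
\end{lemma}

\begin{proof}
Fix a basis of $V$ consisting of Cartier divisors. Write $v\in V$ as $[v]+\{v\}$ by taking the integer and fractional parts of its coordinates, and define the integral divisor
$$r(v):=[v]+\left\lceil\frac{\{v\}\cdot A}{p}\right\rceil F.$$
The class $r(v)-v=\lceil\{v\}\cdot A/p\rceil F-\{v\}$ has degree in $[0,p)$. Since $\{v\}$ is bounded, this class lies in a bounded set $B$ independent of $v$.

Choose $H$ so that every class in $H+B$ is nef. For $x\geq H\cdot A$ take $t\geq0$ with $(tA+H)\cdot A=x$, and set $D_x:=r(tA+H)$. Its degree lies in $[x,x+p)$. Its class lies in $tA+H+B$, so it is nef and $D_x^\perp$ lies in the projection of the bounded set $H+B$.
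\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Write the class of an integral divisor as $D=sA+D^\perp$ with $s=D\cdot A/A^2$. Orthogonality gives $I(D)=I(sA)+I(D^\perp)$, and completing the square gives $A^2I(sA)=(D\cdot A-\kappa)^2-\kappa^2$. Hence
\begin{equation} \label{eqn:square} \tag{$\ast$}
2A^2\big(\chi(D)-\chi(\mO_Y)\big)=(D\cdot A-\kappa)^2+R(D),\qquad R(D):=A^2\big(I(D^\perp)+\delta(D)\big)-\kappa^2.
\end{equation}

\emph{Lower bound.} On $A^\perp$ the function $I$ is a negative definite quadratic form plus a linear form, so it is bounded above. Thus $R\leq C$ for some constant $C$. Let $D$ be a nef integral divisor with $\chi(D)-\chi(\mO_Y)\geq k$. By (\ref{eqn:square}),
$$(D\cdot A-\kappa)^2\geq2A^2k-C.$$
As $D\cdot A\geq0$, the number $D\cdot A-\kappa$ must be positive once $2A^2k-C>\kappa^2$. So $c_k\geq\kappa+\sqrt{2A^2k-C}$ for large $k$, and therefore
\begin{equation} \label{eqn:lower}
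\liminf_{k\to\infty}e_k\geq\kappa.
\end{equation}

\emph{Upper bound.} Let $F$, $p$ and $D_x$ be as in Lem.~\ref{lem:round}. Since $D_x^\perp$ and $\delta$ are bounded, $R(D_x)\geq-C'$ for a constant $C'$ independent of $x$. For large $k$ take $x=\kappa+\sqrt{2A^2k+C'}$. Then $D_x\cdot A\geq x$, and so $\chi(D_x)-\chi(\mO_Y)\geq k$ by (\ref{eqn:square}). Hence
$$c_k\leq D_x\cdot A<\kappa+p+\sqrt{2A^2k+C'}.$$
Letting $k\to\infty$ and then taking the infimum over $F$ gives
\begin{equation} \label{eqn:upper}
\limsup_{k\to\infty}e_k\leq\kappa+g.
\end{equation}

\emph{Equality.} The sequence $c_k$ is nondecreasing and unbounded, so it increases strictly infinitely often. If $g>0$ it takes values in $g\Z$, so $\on{gap}(Y,A)\geq g$; this inequality is trivial if $g=0$. Since $\sqrt{k+1}-\sqrt{k}\to0$, we obtain
$$g\leq\on{gap}(Y,A)=\limsup_{k\to\infty}(e_{k+1}-e_k)\leq\limsup_{k\to\infty}e_k-\liminf_{k\to\infty}e_k\leq(\kappa+g)-\kappa=g.$$
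Equality holds throughout, and hence also in (\ref{eqn:lower}) and (\ref{eqn:upper}).
\end{proof}

This completes the proof of Thm.~\ref{thm:intro}.

\begin{cor} \label{cor:conv}
In the setting of Thm.~\ref{thm:main}, the error terms converge if and only if the numerical class of $A$ is not a real multiple of an integral class.
\end{cor}

\begin{proof}
They converge exactly when $g=0$. If $A$ is numerically $qA_0$ with $q>0$ and $A_0$ integral, we may rescale so that $A_0$ is Cartier, and then $g\geq q$. Conversely, if $g>0$ then $A/g$ pairs integrally with a basis of Cartier classes. The Gram matrix of this basis is integral and nonsingular, so $A/g$ has rational coordinates.
\end{proof}

\subsection{The cap function} \label{sec:cap}

The asymptotics in \cite{wa} are deduced from a quasi-polynomial formula for
$$\on{cap}_{(Y,A)}(x):=\#\{k\geq0:c_k\leq x\}.$$
We can now argue in the opposite direction (cf.~\cite[Cor.~4.17 and Prop.~4.21]{wa}). We do not estimate where the quasi-polynomial behaviour begins.

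\begin{cor} \label{cor:cap}
In the setting of Thm.~\ref{thm:main}, let $A$ be Cartier. Then every sufficiently large $x\in g\Z$ is a capacity and satisfies
$$\on{cap}_{(Y,A)}(x)=\frac{x^2-(K_Y\cdot A)x}{2A^2}+\gamma(x),$$
where $\gamma(x)\in\Q$ depends only on $x$ modulo $A^2$.
\end{cor}

\begin{proof}
Here $g$ is a positive integer dividing $A^2$. As $\on{gap}(Y,A)=g$, we eventually have $c_{k+1}-c_k\in\{0,g\}$, so every large $x\in g\Z$ is a capacity. For such $x$, a divisor maximising $\chi$ among nef integral divisors of degree at most $x$ has degree exactly $x$. So (\ref{eqn:square}) gives
$$2A^2\big(\on{cap}_{(Y,A)}(x)-1\big)=(x-\kappa)^2+\rho(x),$$
where $\rho(x)$ is the maximum of $R$ over nef integral divisors of degree $x$. Adding $A$ to $D$ preserves nefness, $D^\perp$ and $\delta(D)$, so $\rho(x+A^2)\geq\rho(x)$. As $\rho$ is bounded above and takes values in $\frac14\Z$, it is eventually periodic with period $A^2$.
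\end{proof}

\subsection{Asymptotics for normal surfaces} \label{sec:normal}

To prove Thm.~\ref{thm:intro_normal} it remains to bound $\delta$ in general. The bound is known; Langer \cite{la} proves one for reflexive sheaves of any rank. We include a direct argument for the case we need.

\begin{lemma} \label{lem:normal}
The function $\delta$ is bounded on every surface $Y$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to Y$ be a resolution with smooth exceptional curves $E_i$. For an integral divisor $D$ write $L:=\lfloor\pi^*D\rfloor=\pi^*D-\Delta$, where $\Delta$ is exceptional with coefficients in $[0,1)$. Over any open subset of $Y$, a rational function $f$ satisfies $\on{div}_Yf+D\geq0$ if and only if $\on{div}_Xf+L\geq0$. Thus $\pi_*\mO_X(L)=\mO_Y(D)$.

The numbers $L\cdot E_i=-\Delta\cdot E_i$ are bounded independently of $D$. By negative definiteness there is an effective exceptional $\Z$-divisor $Z$ with $Z\cdot E_i<0$ for all $i$. After replacing $Z$ by a fixed multiple, we have $(L-Z-K_X)\cdot E_i>0$ for all $i$ and all $D$. Relative Kawamata--Viehweg vanishing \cite[Thm.~1-2-3]{kmm} says that $R^1\pi_*\mO_X(M)=0$ for any $\Z$-divisor $M$ with $M-K_X$ $\pi$-ample. Applying this to $M=L-Z$ and using Riemann--Roch on $X$ gives
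$$\chi\big(\pi_*\mO_X(L-Z)\big)=\chi(\mO_X)+\tfrac12I(D)+\tfrac12(\Delta+Z)\cdot(\Delta+Z+K_X)=\tfrac12I(D)+O(1).$$

Now pass from $L-Z$ to $L$ by adding the curves of $Z$ one at a time. In a step from $G-E_i$ to $G$, the quotient $\pi_*\mO_X(G)/\pi_*\mO_X(G-E_i)$ is supported at a point and has length at most $h^0(\mO_{E_i}(G))\leq|G\cdot E_i|+1$. The number of steps and the numbers $G\cdot E_i$ are bounded independently of $D$. Hence $\chi(D)=\frac12I(D)+O(1)$.
\end{proof}

\begin{cor} \label{cor:normal}
Thm.~\ref{thm:main}, Cor.~\ref{cor:conv} and Cor.~\ref{cor:cap} apply to every pseudo-polarised surface.
\end{cor}

\section{Sub-leading asymptotics for ECH} \label{sec:ech}

A \emph{rational-sloped convex domain} is a polygon $\Omega\subseteq\R^2_{\geq0}$ lying under the graph of a concave, nonincreasing, piecewise-linear function on an interval $[0,a]$, all of whose slopes are rational. It defines the toric domain
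$$X_\Omega:=\{(z_1,z_2)\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\},$$
with ECH capacities $\cech_k(X_\Omega)$ and error terms $e_k(X_\Omega):=\cech_k(X_\Omega)-\sqrt{4\on{vol}(\Omega)k}$. Let $Y_\Omega$ be the toric surface of the inner normal fan of $\Omega$, and let $A_\Omega$ be the ample $\R$-divisor with polygon $\Omega$. We write $\ell_{\Z^2}$ for lattice length. A lattice polygon is \emph{primitive} if the lattice lengths of its edges have greatest common divisor $1$.

Besides the monotonicity and conformality of ECH capacities, we use one symplectic result.

\begin{thm}[{\cite[Thm.~1.5]{we}}] \label{thm:we}
If the vertices of $\Omega$ are rational, then $\cech_k(X_\Omega)$ is the minimum of $D\cdot A_\Omega$ over nef $\Q$-divisors $D$ on $Y_\Omega$ with $h^0(\lfloor D\rfloor)\geq k+1$.
\end{thm}

\begin{prop} \label{prop:ech}
Let $\Omega$ be a rational-sloped convex domain. Let $g$ be the infimum of the positive elements of the group generated by the lattice lengths of its edges. Then
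$$\liminf_{k\to\infty}e_k(X_\Omega)=-\tfrac12\ell_{\Z^2}(\partial\Omega)\quad\text{and}\quad\limsup_{k\to\infty}e_k(X_\Omega)=g-\tfrac12\ell_{\Z^2}(\partial\Omega).$$
Here $g=q$ if $\Omega$ is $q$ times a primitive lattice polygon, and $g=0$ if two edges have incommensurable lattice lengths.
\end{prop}

\begin{proof}
We first check that $\cech_k(X_\Omega)=\calg_k(Y_\Omega,A_\Omega)$. Suppose that $\Omega$ has rational vertices. In Thm.~\ref{thm:we} we may replace $D$ by the moving part of $|\lfloor D\rfloor|$. This is an integral divisor with the same $h^0$ and no larger degree, and it is nef because it has no fixed curves. Nef integral divisors satisfy $h^0=\chi$ by Demazure vanishing \cite[Thm.~9.2.3]{cls}, and $\chi(\mO_{Y_\Omega})=1$, so the equality follows.

For general $\Omega$ and any $\varepsilon>0$, small parallel translations of the edges not on the axes give a polygon $\Omega'$ with rational vertices and the same fan, such that $(1-\varepsilon)\Omega'\subseteq\Omega\subseteq(1+\varepsilon)\Omega'$. Among polygons with this fan, both capacities are monotone under inclusion and scale linearly. So the equality holds for $\Omega$ too.

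The invariant curves generate the class group of $Y_\Omega$, their sum is $-K_{Y_\Omega}$, and their degrees are the lattice lengths of the edges of $\Omega$. Also $A_\Omega^2=2\on{vol}(\Omega)$; see \cite{cls}. The result is now Thm.~\ref{thm:main}.
\end{proof}

\end{document}
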